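\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\bg}{\bar\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1).}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Local Decay for Discrete\\ Schr\"odinger and Klein-Gordon Equations}
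\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em We show that the optimal exponent of $l^2_\si\to l^2_{-\si}$ decay for the discrete
Schr\"odinger and Klein-Gordon equations on $\Z^d$, $d\ge3$, with generic potentials
$\cO(|x|^{-\beta})$, $\beta>2$, is $\min(\si,\beta-1/2,d/2)$. In 3D the decay $t^{-3/2}$
holds for $\si>3/2$ and $\beta>2$, and it fails at both endpoints.}
\end{abstract}

{\em Keywords}: lattice, Schr\"odinger and Klein-Gordon equations, local decay,
weighted norms, wave packets.

{\em Mathematics Subject Classification}: 35Q41, 35B40, 39A12, 47A40.

\section{Introduction}

The subject of this paper is the local decay of solutions to the lattice Schr\"odinger equation
\begin{equation}\label{Schr}
 i\dot\psi(x,t)=H\psi(x,t),\qquad H=H_0+V,\quad H_0=-\Delta,\qquad x\in\Z^d,\quad d\ge3,
\end{equation}
where $\Delta\psi(x)=\sum_{|y-x|=1}(\psi(y)-\psi(x))$. The potential belongs to the space
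$\cV_\beta$ of real functions with $|V|_\beta:=\sup\jx^\beta|V(x)|<\infty$, where
$\jx=(1+x^2)^{1/2}$. We write $l^2_\si$ for the space with the norm
$\|u\|_\si=\|\jx^\si u\|_{l^2}$, and $B(\si,\si')$ for the bounded operators
$l^2_\si\to l^2_{\si'}$. The pairing $(u,w)=\sum u(x)w(x)$ is bilinear.

The essential spectrum of $H$ is the range $[0,4d]$ of the symbol
$\phi(\theta)=\sum_j(2-2\cos\theta_j)$. The critical points of $\phi$ form the set
$\mathcal C=\{0,\pi\}^d$, and the critical values are $\om_k=4k$, $k=0,\dots,d$.
Let $R_0(\om)=(H_0-\om)^{-1}$. For real $\om$ this always means the limit from the upper
half-plane (see Proposition \ref{LAP}).

\begin{definition}\label{reg}
A potential $V\in\cV_\beta$, $\beta>2$, is regular if the edges $\om=0$ and $\om=4d$ are
neither eigenvalues nor resonances, that is, if at these two points the equation
$f+VR_0(\om)f=0$ has no nonzero solution in $l^2_1$.
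\end{definition}

The operators $VR_0(\om)$ are compact in $l^2_1$. Hence, for every $V\in\cV_\beta$, the
potential $\al V$ is regular for all real $\al$ outside a discrete set. Thus regular potentials
are generic in the sense of \cite{K}.

Our main results are as follows. Let $\mu_j$ be the eigenvalues of $H$, including any embedded
ones, let $P_j$ be the eigenprojections, and put $P=\sum P_j$, $P^c=1-P$. For regular $V$ we prove
\begin{equation}\label{main}
 \Big\|e^{-itH}-\sum_je^{-it\mu_j}P_j\Big\|_{B(\si,-\si)}=\cO(t^{-d/2})
 \qquad\text{if}\quad \si>\frac d2,\quad \beta>\frac{d+1}2 .
\end{equation}
The same decay holds for the Klein-Gordon equation
\begin{equation}\label{KG}
 \ddot\psi(x,t)=(\Delta-m^2-V(x))\psi(x,t),\qquad m>0 .
\end{equation}
We treat both equations at once. Let $A$ and $F$ be smooth near $[0,4d]$, with $F$ real and
$F'>0$, and set
\[
 U(t)=A(H)e^{-itF(H)}P^c .
\]

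\begin{theorem}\label{T1}
Let $d\ge3$, $\beta>2$, and let $V\in\cV_\beta$ be regular. Then $P$ has finite rank, and the
following holds in $B(\si,-\si)$ as $t\to+\infty$.

\noindent i) For all $\si\ge0$ and $\ve>0$,
\begin{equation}\label{rate}
 U(t)=\cO(t^{-\kappa+\ve}),\qquad \kappa=\min\Big(\si,\ \beta-\frac12,\ \frac d2\Big).
\end{equation}
ii) If $\si>d/2$ and $\beta>(d+1)/2$, then for some $\de>0$
\begin{equation}\label{asym}
 U(t)=\sum_{k=0}^d\frac{A(\om_k)\,e^{-itF(\om_k)-i\pi(d-2k)/4}}{(4\pi tF'(\om_k))^{d/2}}
 \sum_{c\in\mathcal C,\ \phi(c)=\om_k}\varphi_c\,(\varphi_c,\,\cdot\,)+\cO(t^{-d/2-\de}).
\end{equation}
Here $\varphi_c$ is the unique solution in $\bigcap_{s>d/2}l^2_{-s}$ of
$\varphi+R_0(\phi(c))V\varphi=e^{icx}$, $P\varphi=0$.
\end{theorem}

The next theorem shows that the exponent $\kappa$ is optimal for all $\si\ge0$ and $\beta>2$, and
that \eqref{main} fails if any one of its three hypotheses is dropped.

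\begin{theorem}\label{T2}
Let $d\ge3$ and $A=1$.

\noindent i) For every regular $V$ and $\si\ge0$ we have
$\liminf t^{\si}\|U(t)\|_{B(\si,-\si)}>0$. If $\beta>(d+1)/2$, then also
$\liminf t^{d/2}\|U(t)\|_{B(\si,-\si)}>0$, and this limit is infinite for $\si=d/2$.

\noindent ii) Let either $\beta>2$ and $p>\beta-1/2$, or $\beta=(d+1)/2$ and $p=d/2$. Then there
are arbitrarily small $V\in\cV_\beta$ for which $P=0$ and
$\limsup t^p|(U(t)\de_0,\de_0)|=\infty$.

\noindent iii) Let $V\in\cV_\beta$, $\beta>2$. Suppose that the left hand side of \eqref{main},
with the sum taken over some finite set of eigenvalues $\mu_j\ne0,4d$, is $\cO(t^{-p})$ for some
$p>1$ and some $\si$. Then $V$ is regular.
\end{theorem}

Outside the range of \eqref{asym} we determine the exponent only, and do not find the best
replacement for the factor $t^\ve$ in \eqref{rate}.

Let us compare these results with earlier work. Weighted decay estimates in $\R^3$ go back to
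Jensen and Kato \cite{JK}. On the lattice they were obtained in \cite{KKK,EKT} for $d=1$ and in
\cite{KKV} for $d=2$. Kopylova \cite{K} proved the decay $t^{-3/2}$ for \eqref{Schr} and
\eqref{KG} on $\Z^3$, for generic finitely supported $V$ and $\si>11/2$. Chen, Huang and Yao
\cite{CHY} extended the Schr\"odinger estimate to $\beta>11$, again with $\si>11/2$, assuming that
all four thresholds are regular and that there are no embedded eigenvalues. They also obtained the
rate $t^{-1/2}$ for nonregular thresholds, which we do not study. For $d=3$ estimate \eqref{main}
lowers these bounds to the optimal $\beta>2$ and $\si>3/2$, with no assumption on the interior of
the spectrum. The $l^1\to l^\infty$ decay is a different question. Its rate is $t^{-d/3}$, see
\cite{SK} for $V=0$ and \cite{MR} for small potentials.

The papers \cite{K,CHY} differentiate a Puiseux expansion of the resolvent, and every derivative
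costs weights. We decompose the resolvent according to time and group velocity instead. The main
difficulty is then a wave which travels far away, is reflected by $V$, and returns. The
Cauchy-Schwarz inequality bounds its contribution by $t^{1-\beta}$. Our key estimate,
Proposition \ref{refl}, gains the missing factor $t^{-1/2}$, because the incident and the reflected
waves rarely have equal energies at the same place and time.

Several tools are borrowed. Wave packets are used as in bilinear restriction theory \cite{T}, and
Wiener norms in the spectral variable as in \cite{BG,EKT}. Our treatment of embedded singular
points follows Agmon \cite{A} and, at saddle points, Nomura and Taira \cite{NT}, who require faster
decay of $V$. The removal of an eigenvalue by its eigenprojection comes from \cite{AHS}. The
counterexamples use the idea of Goldberg and Visan \cite{GV} of testing an estimate on the first
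Born term.

Section \ref{free} contains the estimates for the free resolvent, and \S\ref{pert} those for the
perturbed one. Theorem \ref{T1} is proved in \S\ref{long} and applied to \eqref{KG} in
\S\ref{KGs}. Theorem \ref{T2} is proved in \S\ref{opt}. Two lemmas are proved in the appendices.

\section{Free resolvent}\label{free}

Let $\hat u(\theta)=\sum u(x)e^{-i\theta x}$, $\theta\in T^d$, and let
$v(\theta)=|\nabla\phi(\theta)|$ be the group speed. Note that
$\min_k|\phi(\theta)-\om_k|\le v(\theta)^2$. For a weight exponent $a$ we put
\[
 \bar a=\min(a,d/2).
\]
Fix a smooth nonincreasing $\zeta$ with $\zeta(s)=1$ for $s\le1$ and $\zeta(s)=0$ for $s\ge2$, and
let $\chi(s)=\zeta(s)-\zeta(2s)$. The letters $r,\rho,S,\tau$ denote powers of $2$. Let $X_r$ and
$Y_r$ be the Fourier multipliers $\chi(v/r)$ and $\zeta(v/r)$. The symbol of $X_r$ is supported in
$\Omega_r=\{r/2\le v\le2r\}$, so only $r\le4\sqrt d$ occur in $X_r$. Define
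\[
 G_\tau(\om)=i\int_0^\infty\zeta(s/\tau)e^{is(\om-H_0)}ds,\qquad
 D_\tau=G_\tau-G_{\tau/2},\qquad D_{\tau,r}=D_\tau X_r .
\]
For real $\om$ we have $D_\tau(\om)=\tau\Phi(\tau(\om-H_0))$ with a Schwartz function $\Phi$. All
these operators are symmetric for the pairing $(\cdot,\cdot)$.

Throughout, $\ve>0$ is small and $\tau$ is large. The constants in $\les$ and $\sim$ may depend on
$\ve$. We write $X\lea Y$ if $X\les\tau^{C\ve}Y$ with $C$ independent of $\ve$. A quantity is
{\em negligible} if it is $\cO(\tau^{-n})$ for every $n$. For functions of $x$ we require this in
every $l^2_\si$.

\subsection{Limiting absorption principle}

Let $\Omega_r^j$ be the part of $\Omega_r$ where $|\sin\theta_j|=\max_i|\sin\theta_i|$. On this set
$|\sin\theta_j|\sim r$.

\begin{lemma}\label{trace}
Let $a>1/2$, $a\ne d/2$, and $Z\subset\Omega_r$. Suppose that for each $j$ every circle parallel to
the $\theta_j$-axis meets $Z\cap\Omega_r^j$ in a set of length at most $\lambda$. Then
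\[
 \int_Z|\hat u|^2d\theta\les\lambda\,r^{2\bar a-1}\|u\|_a^2 .
\]
\end{lemma}
\begin{proof}
Let first $u$ be supported in $|x|\le2^n$. As a function of the other variables,
$\sup_{\theta_j}|\hat u|^2$ has integral $\les2^n\|u\|_0^2$ and supremum $\les2^{nd}\|u\|_0^2$.
These variables range over a set of measure $\les r^{d-1}$. Hence
$\|\hat u\|_{L^2(Z)}\les\lambda^{1/2}2^{n/2}\min(1,2^nr)^{(d-1)/2}\|u\|_0$. A general $u$ is split
into dyadic shells, and
$\sum_n2^{n(1/2-a)}\min(1,2^nr)^{(d-1)/2}\les r^{\bar a-1/2}$.
\end{proof}

The lemma applies to $\Omega_r$ with $\lambda\sim r$, and to $\Omega_r\cap\{|\phi-\om|\le h\}$ with
$\lambda\sim h/r$. Therefore, for real $\om$ and for $a,b>1/2$ different from $d/2$,
\begin{gather}
 \|X_ru\|_0\les r^{\bar a}\|u\|_a,\qquad
 \int_{\Omega_r}\tau|\Phi(\tau(\om-\phi))|\,|\hat u|^2d\theta\les r^{2\bar a-2}\|u\|_a^2,
 \label{tr1}\\
 |(D_{\tau,r}(\om)u,w)|\les r^{\bar a+\bar b-2}\|u\|_a\|w\|_b.\label{tr2}
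\end{gather}
Let $\rho_0$ be the least power of $2$ with $\rho_0\ge\tau^{\ve-1/2}$. We split $D_\tau$ into its
slow and fast parts:
\begin{equation}\label{split}
 D_\tau=D_\tau Y_{\rho_0}+\sum_{\rho>\rho_0}D_{\tau,\rho}.
\end{equation}
For $\rho\ge\rho_0$ we have $\tau\rho^2\ge\tau^{2\ve}$, which gives two localization properties.
\begin{itemize}
\item[(a)] The kernel of $D_{\tau,\rho}$ is $\cO(\tau^{-n})$ for $|x-y|\le\tau\rho/8$ and every $n$.
Indeed, $|x-y-s\nabla\phi|\ge\tau\rho/8$ on $\Omega_\rho$ for $\tau/2\le s\le2\tau$, so each
integration by parts in $\theta$ gains the factor $C/(\tau\rho^2)$.
\item[(b)] For real $\om$ outside $\Lambda_\rho=\{\om:\min_k|\om-\om_k|\le9\rho^2\}$, the operators
$D_{\tau,\rho}(\om)$ and $D_\tau(\om)Y_\rho$ are $\cO(\tau^{-n}\langle\om\rangle^{-n})$ in $B(0,0)$.
Indeed, $|\om-\phi|\ge5\rho^2$ wherever $v\le2\rho$.
\end{itemize}

The following form of the limiting absorption principle is close to the results of \cite{TT}. We
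prove it because we need the rate of convergence of $G_\tau$.

\begin{prop}\label{LAP}
Let $a,b>1/2$ and $a+b>2$. Then $R_0(\om)$ extends to a bounded H\"older continuous
$B(a,-b)$-valued function on $\Im\om\ge0$. For some $\de>0$ and all $n\ge0$,
\[
 \|R_0(\om)-G_\tau(\om)\|_{B(a,-b)}\les\tau^{-\de},\qquad
 \|\partial_\om^nG_\tau(\om)\|_{B(a,-b)}\les\tau^n .
\]
\end{prop}
\begin{proof}
Choose $a'<a$ and $b'<b$ in $(1/2,d/2)$ with $a'+b'>2$, and use \eqref{split} with $\ve=1/4$. By
\eqref{tr2} the slow part is $\cO(\rho_0^{a'+b'-2})$. By (a), up to a negligible error,
$(D_{\tau,\rho}u,w)$ is a sum of two terms in each of which one function is restricted to
$|x|\ge\tau\rho/16$. For these terms \eqref{tr2} with the exponents $a',b'$ gains a negative power
of $\tau$. Thus $\|D_\tau\|_{B(a,-b)}\les\tau^{-\de}$.

The same bound holds for $\tau^{-n}\partial_\om^nD_\tau(\om)$ with $\Im\om\ge0$, since this only
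replaces $\chi(s)$ by $(is)^ne^{-s\tau\Im\om}\chi(s)$, a bounded family of test functions. Summation
in $\tau$ gives both estimates. The choice $\tau\sim|\om-\om'|^{-1/2}$ gives H\"older continuity.
\end{proof}

From now on we fix $\beta>2$ and an exponent $\ga$ such that
\begin{equation}\label{gamma}
 3/2<\ga<\beta-1/2,\qquad\ga\ne d/2,
\end{equation}
and we take $\ve<\beta-1/2-\ga$. Note that $\bg\ge3/2$.

\begin{lemma}\label{L2}
The norms of $D_\tau$ and of $\tau^{-1}\partial_\om D_\tau$ in $L^2(\R;B(\ga,-\ga))$ are
$\lea\tau^{1/2-\bg}$.
\end{lemma}
\begin{proof}
By \eqref{tr2} and (b), the slow part contributes $\cO(\rho_0^{2\bg-2}\cdot\rho_0)$. For the fast
part we use (a) as above, with the exponent $1/2+\ve$ for the restricted function. This gives
\[
 \|D_{\tau,\rho}(\om)\|_{B(\ga,-\ga)}\lea\rho^{\bg-3/2}(\tau\rho)^{1/2-\bg}=\rho^{-1}\tau^{1/2-\bg}.
\]
It remains to use (b) and $|\Lambda_\rho|^{1/2}\les\rho$. The derivative has the same form.
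\end{proof}

\subsection{Reflection from large distances}

Only the values of $A$ and $F$ on $[0,4d]$ affect $U(t)$. So we may assume that
$A,F\in C_0^\infty(\R)$ and $F'>0$ on $\supp A$. Put $M(\om)=A(\om)e^{-itF(\om)}$.

\begin{prop}\label{refl}
Let $0\le t\le\tau^{1+\ve}$, $q\in\R$, $\rho>\rho_0$, $L=\tau\rho/16$, and let $G$ be $G_\tau$ or
$G_{\tau/2}$. Let $a,b\in\{1,\ga\}$. Put $b_*=-1/2$ if $b=1$, and $b_*=0$ if $b=\ga$. Then,
uniformly in $t$ and $q$,
\begin{equation}\label{B}
\begin{split}
 \cB&:=\sum_{|x|\ge L}\jx^{-\beta}\Big|\int M(\om)e^{iq\om}\,
 (D_{\tau,\rho}(\om)u)(x)\,(G(\om)w)(x)\,d\om\Big|\\
 &\ \lea L^{1/2-\beta}\rho^{\bar a+b_*}\|u\|_a\|w\|_b .
\end{split}
\end{equation}
\end{prop}

The proof rests on a lemma which says that two waves with proportional velocities seldom have close
energies. For $\al,h>0$ let $Z(\al,h)$ be the set of $\theta\in T^d$ for which some
$\vartheta\in T^d$ satisfies
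\[
 |\sin^2\vartheta_j-\al^2\sin^2\theta_j|\le h\quad(j=1,\dots,d),\qquad
 |\phi(\vartheta)-\phi(\theta)|\le h .
\]

\begin{lemma}\label{geom}
Let $a>1/2$, $a\ne d/2$, and fix $C>1$. Then for all $\al_1,h>0$ and $r\le4\sqrt d$,
\[
 \frac1{\al_1}\int_{\al_1/C}^{C\al_1}d\al\int_{Z(\al,h)\cap\Omega_r}|\hat u|^2d\theta
 \les\frac{h\log^2(2+1/h)}{1+\al_1^2}\,r^{2\bar a-2}\|u\|_a^2 .
\]
\end{lemma}

This lemma is proved in Appendix A.

\begin{proof}[Proof of Proposition \ref{refl}]
Let $\|u\|_a\le1$ and $\|w\|_b\le1$. Put $E=\tau^\ve$, $N=\rho\sqrt\tau\ge E$ and
$\cB_0=L^{1/2-\beta}\rho^{\bar a+b_*}$.

\step{i} Plancherel's theorem in $\om$ gives
\begin{equation}\label{Pl}
 \int\|D_{\tau,\rho}u\|_0^2\,d\om\les\tau\|X_\rho u\|_0^2\les\tau\rho^{2\bar a},\qquad
 \int\|Gw\|_0^2\,d\om\les\tau\|w\|_0^2 .
\end{equation}
If $w$ is supported in $|x|\ge L/2$, then $\|w\|_0\les L^{-b_*-3/2}$, and hence
\[
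 \cB\les\tau\rho^{\bar a}L^{-\beta-b_*-3/2}\les N^{-2-2b_*}\cB_0\les\cB_0 .
\]
So we may assume that $w$ is supported in $|x|<L/2$.

For $S\le\tau$ let $r_S$ be the largest power of $2$ with $Sr_S\le L/16$. Then $r_S\gtrsim\rho$, and
$|s\nabla\phi|\le L/4$ for $s\le2S$ and $v\le2r_S$. Consequently $D_SY_{r_S}w$ is negligible on
$|x|\ge L$: each integration by parts in the kernel gains $C/(\rho|x-y|)$, and
$\rho L\gtrsim E^2$. The same is true of $G_1w$. It therefore suffices to prove \eqref{B} with $G$
replaced by one of the $\cO(\log^2\tau)$ operators
\[
 D_{S,r},\qquad S\le\tau,\quad Sr\gtrsim\tau\rho .
\]
In particular, $r\gtrsim\rho$ and $r^{\bar b-3/2}\les\rho^{b_*}$.

\step{ii} By duality and \eqref{tr1},
\[
 \|D_{S,r}(\om)w\|_{-1/2-\ve}^2\les r^{-1}\int_{\Omega_r}S|\Phi(S(\om-\phi))|\,|\hat w|^2d\theta .
\]
The integral of the right hand side over $\Lambda_\rho$ is
$\les r^{-1}\min(\|w\|_0^2,\rho^2r^{2\bar b-2})$. By (b) and \eqref{Pl} we get, up to a negligible
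term,
\[
 \cB\lea L^{1/2-\beta}\,\tau^{1/2}\|X_\rho u\|_0\;r^{-1/2}\min(\|w\|_0,\rho r^{\bar b-1})\les N\cB_0 .
\]
The loss $N$ is acceptable if $N<E^{10}$. It is also absorbed if $u$ is supported in
$|x|>\sqrt\tau$, because then $\|u\|_0\le(\rho/N)^{\bar a}$. The same applies to $w$, for which
$\|w\|_0\le(\rho/N)^{b_*+3/2}$. Thus we may assume that $N\ge E^{10}$ and that $u,w$ are supported
in $|x|\le\sqrt\tau$. In this case we shall prove
\begin{equation}\label{goal}
 \Big\|\int M(\om)e^{iq\om}\,D_{\tau,\rho}u\cdot D_{S,r}w\,d\om\Big\|_{l^1}
 \lea(\tau\rho)^{1/2}\rho^{\bar a}r^{\bar b-3/2},
\end{equation}
which implies \eqref{B}.

\step{iii} Take a smooth partition of unity on $T^d$ at the scale $\tau^{-1/2}$, subordinate to
boundedly overlapping balls of radius $\tau^{-1/2}$. It gives $X_\rho u=\sum u_\xi$ and
$X_rw=\sum w_{\xi'}$, where $\xi,\xi'$ are centers of the balls, $v(\xi)\sim\rho$ and
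$v(\xi')\sim r$. Put
\[
 \ell=\sqrt\tau/\rho=\tau/N,\qquad \ell'=\sqrt\tau/r\les\min(\ell,S/N).
\]
Let $\eta\in C_0^\infty(-1,1)$ satisfy $\sum_{n\in\Z}\eta(\cdot-n)=1$. For $p=(\xi,s)$ with
$s\in\ell\Z$, $s\sim\tau$, define the wave packet
\[
 u_p(\om)=i\int\chi\Big(\frac{s_1}\tau\Big)\eta\Big(\frac{s_1-s}\ell\Big)e^{is_1(\om-H_0)}u_\xi\,ds_1 .
\]
Then $D_{\tau,\rho}u=\sum u_p$. In the same way $D_{S,r}w=\sum w_{p'}$, where $p'=(\xi',s')$,
$s'\in\ell'\Z$, $s'\sim S$. The number of packets is polynomial in $\tau$. Clearly,
\begin{equation}\label{P1}
 \|\partial_\om^n(e^{-is\om}u_p(\om))\|_0\les\ell^{n+1}\|u_\xi\|_0 .
\end{equation}
By the support condition, the derivatives of $\hat u_\xi$ of order $n$ are
$\cO(\tau^{n/2}\|u\|_{l^1})$. For $|\theta-\xi|\le\tau^{-1/2}$ and $|s_1-s|\le\ell$ we have
$|s_1\nabla\phi(\theta)-s\nabla\phi(\xi)|\les\sqrt\tau$ and $|\phi(\theta)-\phi(\xi)|\les1/\ell$.
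Integration by parts in $\theta$ and in $s_1$ therefore shows that $u_p$ is negligible outside the
region
\begin{equation}\label{P2}
 |x-s\nabla\phi(\xi)|\le E\sqrt\tau,\qquad|\om-\phi(\xi)|\le E/\ell .
\end{equation}
For fixed $\xi$ the balls in \eqref{P2} overlap $\cO(E)$ times, and for different $\xi$ the Fourier
supports overlap boundedly. Hence, for any set $\cP$ of packets and up to a negligible term,
\begin{equation}\label{P3}
 \Big\|\sum_{p\in\cP}u_p(\om)\Big\|_0^2\lea\ell^2\sum_{p\in\cP}\|u_\xi\|_0^2 .
\end{equation}
Properties \eqref{P1}--\eqref{P3} hold for $w_{p'}$ with $\ell'$ in place of $\ell$.

Let $T(\xi)=tF'(\phi(\xi))-q$. Call $p$ and $p'$ {\em partners} if
\begin{gather}
 |s\nabla\phi(\xi)-s'\nabla\phi(\xi')|\le2E\sqrt\tau,\label{I1}\\
 |\phi(\xi)-\phi(\xi')|\le E/\ell+E/\ell'\ \les Er\tau^{-1/2},\label{I2}\\
 |s+s'-T(\xi)|\le E^3\ell .\label{I3}
\end{gather}
For all other pairs $\int Me^{iq\om}u_pw_{p'}\,d\om$ is negligible. If \eqref{I1} or \eqref{I2}
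fails, this follows from \eqref{P2}. If \eqref{I3} fails, put $\om=\phi(\xi)+y/\ell$ and cut off
smoothly to $|y|\le2E$. Since $t\les E\ell^2$, the phase $(s+s'+q)\om-tF(\om)$ has $y$-derivative of
modulus $\gtrsim E^3$, and its higher derivatives are $\cO(E)$. We then integrate by parts, using
\eqref{P1}.

For partners, \eqref{I2} gives $|T(\xi)-T(\xi')|\les E^2\ell$, so that
\begin{equation}\label{I4}
 |s+s'-T(\xi')|\les E^3\ell .
\end{equation}
If partners exist, then \eqref{I1} and $N\ge E^{10}$ give $\al_0:=\rho/r\sim S/\tau$.

\step{iv} Let $\cP$ and $\cP'$ be the sets of those $p$ and $p'$ which have a partner. We claim that
\begin{equation}\label{count}
 \sum_{p'\in\cP'}\|w_{\xi'}\|_0^2\lea\rho\,r^{2\bar b-1},\qquad
 \sum_{p\in\cP}\|u_\xi\|_0^2\lea\rho^{2\bar a}.
\end{equation}
Let $p'$ have a partner $p$, and put $\al_{p'}=s'/(T(\xi')-s')$. By \eqref{I4},
$T(\xi')\sim T(\xi')-s'\sim\tau$ and $|\al_{p'}-s'/s|\les E^3\al_0/N$. For fixed $\xi'$ the numbers
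$\al_{p'}\sim\al_0$ are separated by $\gtrsim\ell'/\tau=\al_0/N$. Suppose that
$|\al-\al_{p'}|\le\al_0/N$ and $|\theta-\xi'|\le\tau^{-1/2}$. Then \eqref{I1} gives
\[
 |\nabla\phi(\xi)-\al\nabla\phi(\theta)|\les E^3\tau^{-1/2},
\]
and both vectors are $\cO(\rho)$. Together with \eqref{I2} this shows that $\theta\in Z(\al,h')$,
where $h'=CE^3r\tau^{-1/2}$. Hence Lemma \ref{geom} yields the first bound:
\[
 \sum_{\cP'}\|w_{\xi'}\|_0^2\les\frac N{\al_0}\int_{\al\sim\al_0}d\al
 \int_{Z(\al,h')\cap\Omega_r}|\hat w|^2d\theta\lea Nh'r^{2\bar b-2}\lea\rho\,r^{2\bar b-1}.
\]

If $S\le E^4\ell$, then \eqref{I3} allows only $\cO(E^4)$ values of $s$ for each $\xi$, and the
second bound follows from \eqref{tr1}. Let now $\nu:=\ell/S<E^{-4}$. For $p$ with a partner $p'$ put
$\al_p=s/(T(\xi)-s)$. By \eqref{I3}, $T(\xi)\sim\tau$, $T(\xi)-s\sim S$ and
$|\al_p-s/s'|\les E^3\nu/\al_0$. For fixed $\xi$ the numbers $\al_p\sim1/\al_0$ are separated by
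$\gtrsim\nu/\al_0$. Suppose that $|\al-\al_p|\le\nu/\al_0$ and $|\theta-\xi|\le\tau^{-1/2}$. Since
$\sqrt\tau/S=\nu\rho$, inequality \eqref{I1} gives
\[
 |\nabla\phi(\xi')-\al\nabla\phi(\theta)|\les E^3\nu r,
\]
and both vectors are $\cO(r)$. Moreover, $r\tau^{-1/2}\sim\al_0^2\nu r^2\les\nu r^2$. By \eqref{I2}
we conclude that $\theta\in Z(\al,h)$ with $h=CE^3\nu r^2$. Therefore
\[
 \sum_{\cP}\|u_\xi\|_0^2\les\frac{\al_0}\nu\int_{\al\sim1/\al_0}d\al
 \int_{Z(\al,h)\cap\Omega_\rho}|\hat u|^2d\theta
 \lea\frac{h\al_0^2}\nu\rho^{2\bar a-2}\lea\rho^{2\bar a}.
\]

\step{v} Divide $\R$ into intervals $I$ of length $1/\ell$. Let $\cP_I$ consist of those $p\in\cP$
with $\phi(\xi)\in I$, and let $\cP'_I$ be the set of their partners.

Each $p'$ belongs to $\cO(E^3)$ of the sets $\cP_I'$. For $\rho\ge1/E$ this follows from \eqref{I2}.
Let $\rho<1/E$. Then every $\xi$ lies within $\cO(\rho)$ of one of the $2^d$ critical points.
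Consider two partners $(\xi,s)$ and $(\tilde\xi,\tilde s)$ of $p'$ near the same critical point. We
have $|\nabla\phi(\xi)-\nabla\phi(\tilde\xi)|\sim|\xi-\tilde\xi|$ and
$|\phi(\xi)-\phi(\tilde\xi)|\les\rho|\xi-\tilde\xi|$. By \eqref{I1} and \eqref{I3},
\[
 \tau|\xi-\tilde\xi|\les E\sqrt\tau+\rho|s-\tilde s|\les E^3\sqrt\tau+E\rho^2\tau|\xi-\tilde\xi| .
\]
The last term is absorbed on the left. Thus $|\phi(\xi)-\phi(\tilde\xi)|\les E^3/\ell$, as required.

Up to a negligible term, the integral in \eqref{goal} equals
\[
 \sum_I\int Me^{iq\om}\Big(\sum_{\cP_I}u_p\Big)\Big(\sum_{\cP'_I}w_{p'}\Big)d\om ,
\]
and by \eqref{P2} each integral can be restricted to an interval of length $\cO(E/\ell)$. By
\eqref{P3}, the Cauchy-Schwarz inequality and \eqref{count}, its $l^1$ norm is
\[
 \lea\ell'\sum_I\Big(\sum_{\cP_I}\|u_\xi\|_0^2\Big)^{1/2}\Big(\sum_{\cP'_I}\|w_{\xi'}\|_0^2\Big)^{1/2}
 \lea\ell'\rho^{\bar a}\rho^{1/2}r^{\bar b-1/2}.
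\]
This is \eqref{goal}.
\end{proof}

\section{Perturbed resolvent}\label{pert}

\subsection{Limiting absorption principle}

A function is called rapidly decreasing if it lies in every $l^2_\si$. The following division lemma
is proved in Appendix B.

\begin{lemma}\label{div}
Let $0<\om<4d$, $s>3/2$, $s-d/2\notin\Z$, and $f\in l^2_s$. If $\Im(R_0(\om)f,\bar f)=0$, then
$R_0(\om)f\in l^2_p$ for all $p<s-2$.
\end{lemma}

\begin{prop}\label{inv}
Let $V$ be regular. Then $P$ has finite rank and its range consists of rapidly decreasing functions.
Put $W=V-iP$. For $1/2<a<\beta-1/2$ the inverse $K(\om)=(1+WR_0(\om))^{-1}$ exists in $B(a,a)$, and
it is bounded and H\"older continuous on $\Im\om\ge0$.
\end{prop}
\begin{proof}
Let $Q$ be the orthogonal projection onto a finite dimensional space of rapidly decreasing
functions, possibly $Q=0$. By Proposition \ref{LAP}, the operator $(V-iQ)R_0(\om)$ maps $l^2_a$ into
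$l^2_{a'}$ for all $a'<\min(\beta-1/2,a+\beta-2)$. Hence it is compact in $l^2_a$. It is also
H\"older continuous in $\om$ and tends to zero as $\om\to\infty$.

Suppose that $f+(V-iQ)R_0(\om)f=0$, and put $u=R_0(\om)f$. By iteration, $f\in l^2_s$ for all
$s<\beta-1/2$, and so $u\in l^2_{-b}$ for all $b>1/2$. We have
\[
 0\le\Im(u,\bar f)=-\|Qu\|_0^2 .
\]
Thus both sides vanish, and $Qu=0$, $f=-Vu$, $Hu=\om u$. If $\Im\om>0$, it follows that $f=0$. If
$\om$ is an edge, then $f=0$ by regularity. For the other real $\om$ the function $u$ is rapidly
decreasing. Indeed, inside the band each application of Lemma \ref{div} to $f=-Vu$ raises the weight
of $f$ by almost $\beta-2>0$. Outside the band $R_0(\om)$ preserves every $l^2_s$.

Conversely, let $Hu=\om u$ with $0\ne u\in l^2$, and put $f=-Vu$. Then
$R_0(\om+i\lambda)f=u+i\lambda R_0(\om+i\lambda)u\to u$ as $\lambda\to0+$. So $u=R_0(\om)f$, and $f$
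is a nonzero element of the kernel of $1+VR_0(\om)$. Consequently the edges are not eigenvalues, and
every eigenspace is finite dimensional and consists of rapidly decreasing functions.

Fix a real $\om$ and let $Q$ project onto $\ker(H-\om)$. By the above, $1+(V-iQ)R_0$ is invertible at
$\om$, hence also near $\om$. An eigenfunction $u$ with an eigenvalue $\mu\ne\om$ satisfies $Qu=0$,
so this operator is not invertible at $\mu$. Thus the eigenvalues do not accumulate at $\om$. Since
$H$ is bounded, $P$ has finite rank. Finally, for $Q=P$ the kernel is trivial at every $\om$.
\end{proof}

\subsection{Estimates near critical points}

By Propositions \ref{LAP} and \ref{inv}, there is $S_0$ such that for $\tau\ge S_0$ the inverse
\[
 K_\tau(\om)=(1+WG_\tau(\om))^{-1}
\]
exists in $l^2_\ga$ and in $l^2_{1/2+\ve}$. In both spaces $\|\partial_\om^nK_\tau\|\les\tau^n$ for
$n\ge0$. Moreover,
\begin{equation}\label{Hol}
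 \|K_\tau(\om)-K(\om_k)\|_{B(\ga,\ga)}\les\tau^{-\de_1}+|\om-\om_k|^{\de_1}
\end{equation}
with $\de_1>0$ independent of $\ve$. The next lemma writes $K_\tau(\om)f$ as a superposition of
sources to which Proposition \ref{refl} applies.

\begin{lemma}\label{Wie}
Let $\|f\|_\ga\le1$, $\rho_0<\rho\le4\sqrt d$ and $\tau'\in\{\tau/2,\tau\}$. Then there are $f_1,f_2$
such that
\begin{gather*}
 K_{\tau'}(\om)f=\int_\R e^{iq\om}\big(f_1(q)+f_2(q)\big)dq,\qquad\om\in\Lambda_\rho,\\
 \int\|f_1(q)\|_\ga\,dq\les1,\qquad\int\|f_2(q)\|_1\,dq\lea\rho^{\bg-1}.
\end{gather*}
\end{lemma}
\begin{proof}
For a function $y(\om)$ with values in a Hilbert space, the $L^1$ norm of its Fourier transform is
$\les S^{1/2}(\|y\|_{L^2}+S^{-1}\|y'\|_{L^2})$ for every $S>0$. Choose a cutoff $\eta$ which equals
$1$ on $\Lambda_\rho$, is supported in $\Lambda_{2\rho}$, and has $|\eta'|\les\rho^{-2}$. Take
$S_1\ge S_0$ with $S_1\sim\rho^{-2}$. Then
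\[
 \eta K_{\tau'}f=\eta K_{S_1}f+\sum_{S_1<S\le\tau'}y_S,\qquad
 y_S=\eta(K_S-K_{S/2})f=-\eta K_SWD_SK_{S/2}f .
\]
The first term gives $f_1$, with the bound $S_1^{1/2}\rho\les1$.

The functions $y_S$ and $S^{-1}y_S'$ are $\cO(\rho)$ in $L^2(\R;l^2_{3/2})$. They are
$\lea S^{1/2-\bg}$ in $L^2(\R;l^2_{1/2})$ by Lemma \ref{L2}, since $W\in B(-\ga,1/2+\ve)$. Now use
$\|y\|_1^2\le\|y\|_{1/2}\|y\|_{3/2}$. It follows that the norm of the Fourier transform of $y_S$ in
$L^1(\R;l^2_1)$ is $\lea S^{(3/2-\bg)/2}\rho^{1/2}\les\rho^{\bg-1}$. The sum of these
$\cO(\log\tau)$ terms gives $f_2$.
\end{proof}

\section{Long-time asymptotics}\label{long}

We now prove Theorem \ref{T1}. Let $\ga$ satisfy \eqref{gamma}, and let
$\|f\|_\ga,\|g\|_\ga\le1$.

\step{i} For $\Im\om>0$ we have $R_0(\om)K(\om)=(H-iP-\om)^{-1}$. Put
$\check M(s)=\frac1{2\pi}\int M(\om)e^{is\om}d\om$. Then
\[
 \frac1{2\pi i}\int MR_0K\,d\om=\int_0^\infty\check M(s)e^{-isH}(P^c+e^{-s}P)\,ds,\qquad
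 U(t)=\int_\R\check M(s)e^{-isH}P^c\,ds .
\]
Since $F'>0$ on $\supp A$, there is $c_0>0$ such that $|\check M(s)|\le C_n(t+|s|)^{-n}$ for
$s\le c_0t$ and all $n$. Therefore
\begin{equation}\label{rep}
 U(t)=\frac1{2\pi i}\int M(\om)R_0(\om)K(\om)\,d\om+\cO(t^{-\infty}).
\end{equation}
Let $\tau_0$ be the least power of $2$ with $\tau_0^{1+\ve}\ge t$. The operator $W$ is symmetric for
$(\cdot,\cdot)$, so the transpose of $K_\tau$ is $K_\tau^\top=(1+G_\tau W)^{-1}$. The identity
$G_\tau K_\tau-G_{\tau/2}K_{\tau/2}=K_\tau^\top D_\tau K_{\tau/2}$ gives
\[
 R_0K=G_{\tau_0}K_{\tau_0}+\sum_{\tau>\tau_0}K_\tau^\top D_\tau K_{\tau/2}.
\]
The first term contributes $\cO(t^{-\infty})$ to \eqref{rep}, because each integration by parts gains
$\tau_0/t$. Writing $\mathbf f=K_{\tau/2}(\om)f$ and $\mathbf g=K_\tau(\om)g$, we obtain
\begin{equation}\label{sum}
 (U(t)f,g)=\frac1{2\pi i}\sum_{\tau>\tau_0}\int M\,(D_\tau\mathbf f,\mathbf g)\,d\om+\cO(t^{-\infty}).
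\end{equation}
The functions $\mathbf f$ and $\mathbf g$ are bounded in $l^2_\ga$, uniformly in $\om$ and $\tau$.

\step{ii} Consider the fast part in \eqref{split}. Let $\rho>\rho_0$, $L=\tau\rho/16$ and
$D=D_{\tau,\rho}$. We claim that
\begin{equation}\label{fast}
 \Big|\int M\,(D\mathbf f,\mathbf g)\,d\om\Big|\lea\rho^{\bg}L^{-\ga}\les\tau^{-(\ga+\bg)/2}.
\end{equation}
The second inequality holds since $L\gtrsim\sqrt\tau$. Let $J$ be the indicator function of
$|x|\ge L$. By (b) only $\om\in\Lambda_\rho$ matter. By (a), up to a negligible term,
\[
 (D\mathbf f,\mathbf g)=(D\mathbf f,J\mathbf g)+(D\mathbf g,J\mathbf f)-(DJ\mathbf f,J\mathbf g).
\]
By \eqref{tr2} with $a=b=1/2+\ve$, the last term contributes
$\lea\rho L^{1-2\ga}\les\rho^{\bg}L^{-\ga}$, because $\rho L\gtrsim1$. The first two terms are
treated alike, and we consider the first. Substitute
\[
 J\mathbf g=Jg+iJPG_\tau\mathbf g-JVG_\tau\mathbf g .
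\]
The term with $P$ is negligible, since the eigenfunctions decrease rapidly. For the term with $Jg$ we
apply the Cauchy-Schwarz inequality with respect to the measure
$\tau|\Phi(\tau(\om-\phi))|\,d\theta\,d\om$ on $\Omega_\rho\times\Lambda_\rho$. For $\mathbf f$ we
use \eqref{tr1}, and for $Jg$, which does not depend on $\om$, we integrate in $\om$ first. This
gives
\[
 \int_{\Lambda_\rho}|(D\mathbf f,Jg)|\,d\om\les(\rho^2\rho^{2\bg-2})^{1/2}\|Jg\|_0\les\rho^{\bg}L^{-\ga}.
\]
In the term with $V$ we represent $\mathbf f$ and $\mathbf g$ by Lemma \ref{Wie} and apply
Proposition \ref{refl} under the two $q$-integrals. The result is
\[
 \Big|\int M\,(D\mathbf f,JVG_\tau\mathbf g)\,d\om\Big|
 \lea L^{1/2-\beta}\big(\rho^{\bg}+\rho\cdot\rho^{\bg-1}\big)\big(1+\rho^{-1/2}\rho^{\bg-1}\big)
 \les\rho^{\bg}L^{-\ga}.
\]
This proves \eqref{fast}.

\step{iii} For the slow part, \eqref{tr2} and (b) give
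\begin{equation}\label{slow}
 \int\|D_\tau(\om)Y_{\rho_0}\|_{B(\ga,-\ga)}\,d\om\les\rho_0^{2\bg}\lea\tau^{-\bg}.
\end{equation}
Summing \eqref{fast} and \eqref{slow} in \eqref{sum}, we get
$\|U(t)\|_{B(\ga,-\ga)}\les t^{-\bg+C\ve}$. If $\si>3/2$, we let $\ga$ approach
$\min(\si,\beta-1/2)$ from below and obtain \eqref{rate}. If $\si\le3/2$, we interpolate with the
uniform bound in $B(0,0)$ and let $\ga$ approach $3/2$. Part i) is proved.

\step{iv} Under the hypotheses of ii) choose $d/2<\ga<\min(\si,\beta-1/2)$. By a partition of unity
we may assume that $A$ vanishes near all critical values except one, $\om_k$. Put $f^k=K(\om_k)f$ and
$g^k=K(\om_k)g$. Below $\de$ denotes various positive constants.

We compare \eqref{sum} with the same formula for $V=0$ and the data $f^k,g^k$. For small $\ve$ the
fast parts of both are $\cO(\tau^{-d/2-\de})$ by \eqref{fast}, since $\ga>\bg=d/2$. The slow parts
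differ by $\cO(\tau^{-d/2-\de})$, by (b), \eqref{Hol} and \eqref{slow}. Hence
\[
 (U(t)f,g)=(M(H_0)f^k,g^k)+\cO(t^{-d/2-\de}).
\]
Apply part i) with $V=0$ and a weight between $d/2$ and $\ga$. It shows that for any $\de_2>0$ we may
restrict $f^k$ and $g^k$ to $|x|\le t^{\de_2}$, at the cost of another such error. By the stationary
phase method, the kernel of $M(H_0)$ equals
\[
 \frac{A(\om_k)e^{-itF(\om_k)-i\pi(d-2k)/4}}{(4\pi tF'(\om_k))^{d/2}}
 \sum_{\phi(c)=\om_k}e^{icx}e^{icy}+\cO\big(t^{-d/2-1}\langle x-y\rangle^{n}\big)
\]
with some $n=n(d)$. For small $\de_2$ the remainder is admissible. In the main term the restriction
can be removed again, because $\ga>d/2$. This gives \eqref{asym} with
\[
 \varphi_c=K(\om_k)^\top e^{icx}=(1+R_0(\om_k)W)^{-1}e^{icx}\in l^2_{-\ga}.
\]
Finally, $(H-iP-\om_k)\varphi_c=0$. Applying $P_j$ we get $(\mu_j-i-\om_k)P_j\varphi_c=0$, so
$P\varphi_c=0$. Thus $\varphi_c$ solves the equations in the theorem. Uniqueness and independence of
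$\ga$ follow from the invertibility of $1+R_0(\om_k)W$. \qed

\section{Klein-Gordon equation}\label{KGs}

Let $\mathbf U(t)$ be the group which maps $(\psi(0),\dot\psi(0))$ to $(\psi(t),\dot\psi(t))$ for
equation \eqref{KG}. It commutes with $P$, acting on both components, and $\mathbf U(t)P$ is the
finite dimensional contribution of the eigenvalues.

\begin{theorem}
Let $d\ge3$, $m>0$, $\beta>2$, and let $V\in\cV_\beta$ be regular. Then the norm of
$\mathbf U(t)-\mathbf U(t)P$ from $l^2_\si\oplus l^2_\si$ to $l^2_{-\si}\oplus l^2_{-\si}$ is
$\cO(t^{-\kappa+\ve})$ for all $\si\ge0$ and $\ve>0$. It is $\cO(t^{-d/2})$ if $\si>d/2$ and
$\beta>(d+1)/2$. The exponent $\kappa$ and both of these bounds are optimal.
\end{theorem}
\begin{proof}
Let $F(\om)=\sqrt{\om+m^2}$ near $[0,4d]$, extended to a real function in $C_0^\infty(\R)$, and put
$\Theta=F(H)$. On the range of $P^c$,
\[
 \mathbf U(t)=\begin{pmatrix}\cos t\Theta&\Theta^{-1}\sin t\Theta\\
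 -\Theta\sin t\Theta&\cos t\Theta\end{pmatrix}.
\]
Each entry is a combination of an operator $U(t)$, with $A=1$, $F$ or $1/F$, and its complex
conjugate. So Theorem \ref{T1} applies, and \eqref{asym} also gives the leading term.

For the optimality, note that $\|e^{-isH}\|_{B(\si,\si)}\les\langle s\rangle^{|\si|}$, so $\Theta$ is
bounded in every $l^2_\si$. Hence any weighted estimate for $\mathbf U(t)P^c$ implies the same
estimate for $e^{-it\Theta}P^c$. It remains to use parts i) and ii) of Theorem \ref{T2}.
\end{proof}

\section{Optimality}\label{opt}

Here we prove Theorem \ref{T2}.

\subsection{The weights}

Take a rapidly decreasing $f=P^cf\ne0$. The commutators $[x_j,H]$ are bounded, and hence so are
$[x_j,F(H)]$. Therefore $\|U(t)f\|_1\les t$, while $\|U(t)f\|_0=\|f\|_0$. So half of the $l^2$ mass
stays in a ball $|x|\le Ct$, and $\|U(t)f\|_{-\si}\gtrsim t^{-\si}$.

Let $\beta>(d+1)/2$. Proposition \ref{LAP} shows that $\varphi_c-e^{icx}\in l^2_{-d/2}$. A nonzero
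periodic function does not belong to this space. Hence the $\varphi_c$ are linearly independent and
$\varphi_0\notin l^2_{-d/2}$. Choose a finitely supported $f$ with $(\varphi_0,f)=1$ and
$(\varphi_c,f)=0$ for $c\ne0$. By \eqref{asym}, $t^{d/2}|U(t)f|$ converges pointwise to a positive
multiple of $|\varphi_0|$. Fatou's lemma completes the proof of i).

\subsection{The decay of the potential}

\step{i} Let $\beta>2$. Let $\mathcal X$ be the closed ball of a small radius $\ve_0$ in the closure
of the finitely supported potentials in $\cV_\beta$. For $V\in\mathcal X$ the operator $VR_0$ is
$\cO(\ve_0)$ in $l^2_{3/5}$ and in $l^2_{3/2}$. Thus $V$ is regular and $P=0$. Put
$R_V=R_0(1+VR_0)^{-1}$.

Suppose that ii) fails for all $V\in\mathcal X$. For fixed $t$ the operator $e^{-itF(H)}$ depends
continuously on $V$. By Baire's theorem there are a finitely supported $V_0$ in the interior of
$\mathcal X$ and constants $\ve_1,C>0$ such that
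\begin{equation}\label{Baire}
 |(e^{-itF(H)}\de_0,\de_0)|\le C\langle t\rangle^{-p},\qquad V=V_0+V_1,
\end{equation}
for all finitely supported real $V_1$ with $|V_1|_\beta\le\ve_1$.

Put $\Gamma_\om=R_{V_0}(\om)\de_0=R_0(\om)f_\om$. The function $f_\om$ has a fixed finite support, is
smooth in $\om\ne\om_k$, and satisfies $\|f_\om-\de_0\|_{3/2}\les\ve_0$. Also
$\|\Gamma_\om\|_{-3/5}\les1$. By the trace theorem, $\hat f_\om$ does not vanish identically on a
prescribed smooth piece of a level set $\{\phi=\om\}$, provided $\ve_0$ is small.

We use the standard far field asymptotics, which follows from the stationary phase method on the level
set (cf. \cite{ShV}). Let $\eta$ be a smooth Fourier multiplier supported in a ball where the Hessian
of $\phi$ is positive definite. Let $\theta=\theta(\om,n)$ be the point of this ball at which
$\phi=\om$ and $\nabla\phi/v=n$. Then, locally uniformly in those $(\om,n)$ for which this point
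exists,
\begin{equation}\label{far}
 (\eta\Gamma_\om)(x)=|x|^{-\frac{d-1}2}e^{ix\theta}
 \big(a(\om,n)\eta(\theta)\hat f_\om(\theta)+\cO(|x|^{-1})\big),\qquad n=x/|x|,
\end{equation}
where $a$ is smooth and does not vanish. For small $\om>0$ the whole level set lies in such a ball,
and \eqref{far} holds with $\eta=1$.

\step{ii} Let $p>\beta-1/2$. The function $v(\theta(\om,n))=2\sqrt\om\,(1+\cO(\om))$ is smooth in
$\sqrt\om$. So we can fix a small $\om_*>0$ near which $F'(\om)v(\theta(\om,n))$ has a positive
$\om$-derivative for all $n$. Let $M=A_*e^{-itF}$, where $A_*$ is smooth, supported close to $\om_*$,
and $A_*(\om_*)=1$.

Since $A_*(H)$ is a smooth function of $F(H)$, convolution in $t$ of \eqref{Baire} gives
$(M(H)\de_0,\de_0)=\cO(t^{-p})$. By \eqref{rep}, $\int M(R_V\de_0,\de_0)\,d\om=\cO(t^{-p})$ uniformly
in $V_1$. Let $V_1$ be supported in $|x|\sim t$. The resolvent identity gives
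\[
 (R_V\de_0,\de_0)=(R_{V_0}\de_0,\de_0)-(V_1\Gamma_\om,\Gamma_\om)+(R_VV_1\Gamma_\om,V_1\Gamma_\om).
\]
Away from the critical values $R_0$ is bounded in $B(a,-a)$ for all $a>1/2$, by the classical limiting
absorption principle \cite{A,TT}. Hence $R_V$ is bounded in $B(3/5,-3/5)$ on $\supp A_*$, and the last
term is $\cO(t^{12/5-2\beta})=o(t^{1/2-\beta})$. The signs of $V_1$ are arbitrary, so we conclude that
\begin{equation}\label{small}
 \sum_{|x|\sim t}|I_t(x)|=o(t^{1/2}),\qquad I_t(x)=\int M(\om)\Gamma_\om(x)^2d\om .
\end{equation}

Now insert \eqref{far} in $I_t(x)$. The phase $2x\theta(\om,n)-tF(\om)$ has the $\om$-derivative
$2|x|/v-tF'$. By the choice of $\om_*$ it has at most one critical point on $\supp A_*$, and this
point is nondegenerate. Choose $n_*$ with $\hat f_{\om_*}(\theta(\om_*,n_*))\ne0$. For $x/t$ in a
small ball around $\frac12F'(\om_*)v(\theta(\om_*,n_*))\,n_*$, the stationary phase method gives
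$|I_t(x)|\gtrsim t^{-(d-1)-1/2}$. There are $\gtrsim t^d$ such $x$, which contradicts \eqref{small}.

\step{iii} Let $d\ge4$, $\beta=(d+1)/2$ and $p=d/2$. The potential $V=V_0+V_1$ is finitely supported,
so \eqref{asym} applies to it. The frequencies $F(\om_k)$ are distinct. Hence averaging in $t$ in
\eqref{Baire} gives
\begin{equation}\label{coef}
 \Big|\sum_{\phi(c)=4}\varphi_c(0)^2\Big|\le C
\end{equation}
uniformly in $V_1$. Let $\om=4$ and $\Gamma=\Gamma_4$, and let $\varphi_c^0$ correspond to $V_0$. Then
$\varphi_c=\varphi_c^0-R_VV_1\varphi_c^0$, whence
\[
 \varphi_c(0)=\varphi_c^0(0)-(V_1\varphi_c^0,\Gamma)+(R_VV_1\Gamma,V_1\varphi_c^0).
\]
Let $V_1$ be supported in $L\le|x|\le L^2$. Since $\varphi_c^0-e^{icx}\in l^2_{-3/5}$, we have
$\|V_1\varphi_c^0\|_{3/5}\les L^{1/5}$. Also $\|V_1\Gamma\|_{3/2}\les L^{21/10-\beta}\le L^{-2/5}$,
and $R_V$ is bounded in $B(3/2,-3/5)$. Therefore $\varphi_c(0)=-(V_1e^{icx},\Gamma)+\cO(1)$.

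Suppose in addition that $V_1$ is supported in one coset of $2\Z^d$. There each $e^{icx}$ is a
constant $\pm1$, and \eqref{coef} gives $(V_1,\Gamma)=\cO(1)$. Varying the signs of $V_1$ and the
coset, we find that
\[
 \sum_{L\le|x|\le L^2}\jx^{-\beta}|\Gamma(x)|\le C\qquad\text{for all }L .
\]
A smooth multiplier $\eta$ has a rapidly decreasing kernel, so the same bound holds for $\eta\Gamma$
on $2L\le|x|\le L^2/2$. Take $\eta$ supported near $(\vartheta,\dots,\vartheta)$, where
$\cos\vartheta=1-2/d$. At this point $\phi=4$ and the Hessian is positive definite. By \eqref{far},
$|\eta\Gamma|\gtrsim|x|^{-(d-1)/2}$ for large $x$ in an open cone. Hence the sum is $\gtrsim\log L$, a
contradiction.

\step{iv} It remains to consider $d=3$, $\beta=2$, $p=3/2$. Take $V=-\ve_0\jx^{-2}$. By
\cite[Theorem 1.1 and Corollary 1.2]{TT}, $R_0$ is uniformly bounded in $B(1,-1)$ off the spectrum,
and $H$ is unitarily equivalent to $H_0$ for small $\ve_0$.

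Suppose that $(U(t)\de_0,\de_0)=\cO(t^{-3/2})$. Then the spectral measure of $\de_0$ has a density
which is H\"older continuous of order $1/2$ and vanishes for $\om<0$. For
$y(\lambda)=((H+\lambda^2)^{-1}\de_0,\de_0)$ this implies
\[
 y(0+)-y(\lambda)\les\int_0^\infty\frac{\lambda^2\sqrt\om\,d\om}{\om(\om+\lambda^2)}\les\lambda .
\]
On the other hand, the free Green function
$g_\lambda=\int_0^\infty e^{-\lambda^2s}e^{s\Delta}\de_0\,ds$ is positive and decreases in $\lambda$.
So does every term of the convergent Born series for $y(\lambda)$. We have
$(e^{s\Delta}\de_0)(x)\gtrsim s^{-3/2}$ for $s\ge\jx^2$. Hence $g_0(x)\gtrsim\jx^{-1}$, and
$g_0(x)-g_\lambda(x)\gtrsim\lambda$ for $\jx\le1/\lambda$. The first order term alone gives
\[
 y(0+)-y(\lambda)\ge\ve_0\sum_x\jx^{-2}\big(g_0(x)^2-g_\lambda(x)^2\big)\gtrsim\ve_0\lambda\log(1/\lambda).
\]
This contradiction completes the proof of ii).

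\subsection{The regularity condition}

Assume the hypothesis of iii), and suppose that regularity fails at $\om=0$. The edge $4d$ is treated
in the same way. As in the proof of Proposition \ref{inv}, there is $u\ne0$ with $Hu=0$ and
$u\in l^2_{-b}$ for all $b>1/2$. Choose $g=\de_y$ with $u(y)\ne0$.

By the assumed decay, near $0$ the spectral measure of $g$ has a density which is H\"older continuous
of some order $\de\in(0,1)$. This density vanishes for $\om<0$. Hence $w=(H-i\lambda)^{-1}g$ satisfies
$\|w\|_0\les\lambda^{(\de-1)/2}$ as $\lambda\to0+$. Commuting $x_j$ with the resolvent gives
$\|w\|_1\les\lambda^{(\de-3)/2}$. By interpolation with $b=1/2+\de/4$,
\[
 |u(y)|=|(u,(H-i\lambda)w)|=\lambda|(u,w)|\les\lambda\|w\|_b\les\lambda^{\de/4}\to0 .
\]
This contradiction proves iii). \qed

\section{Appendix A}

We prove Lemma \ref{geom}. Fix $\theta_2,\dots,\theta_d$. We shall show that the set of $\theta_1$ with
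$\theta\in Z(\al,h)\cap\Omega_r^1$ has length
\begin{equation}\label{len}
 \les r\min\Big(1,\frac{\lambda}{|1-\al^2|}\Big),\qquad\lambda=\frac{h\log(2+1/h)}{r^2}.
\end{equation}
The mean value of the minimum over $\al\sim\al_1$ is $\les\lambda\log(2+1/\lambda)/(1+\al_1^2)$, and
$\lambda\gtrsim h$. So \eqref{len}, its analogues for the other coordinates, and Lemma \ref{trace}
imply Lemma \ref{geom}.

The bound $\cO(r)$ is obvious. Thus we may assume that $h\le|1-\al^2|/2$. Put
$y_j=1-\al^2\sin^2\theta_j$. On our set $|\cos^2\vartheta_j-y_j|\le h$, $y_j\ge y_1\ge-h$, and
$|\sin\theta_1|\sim r$.

Consider first the part where $|y_1|\le h$. Since $\al^2\cos^2\theta_1=y_1+\al^2-1$, we have there
$\al>1$ and $\al^2\cos^2\theta_1\ge(\al^2-1)/2$. Hence
\[
 |dy_1/d\theta_1|=2\al^2|\sin\theta_1\cos\theta_1|\gtrsim r(\al^2-1),
\]
and this part has length $\les h/(r|1-\al^2|)$.

Next consider the part where $Y\le y_1\le2Y$, with $h\le Y\le1$. There
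$\big||\cos\vartheta_j|-\sqrt{y_j}\big|\le h/\sqrt Y$ for every $j$. The condition on the energies
therefore gives, for one of the $2^d$ choices of signs,
\[
 \Big|\sum_j\big(\pm\sqrt{y_j}-\cos\theta_j\big)\Big|\les\frac h{\sqrt Y}.
\]
The $\theta_1$-derivative of this sum has modulus
$|\sin\theta_1|\,|\sqrt{y_1}\mp\al^2\cos\theta_1|/\sqrt{y_1}$. Observe that
\[
 y_1-\al^4\cos^2\theta_1=(1-\al^2)(1+\al^2\cos^2\theta_1).
\]
Since $y_1>0$, we also have $\sqrt{y_1}+\al^2|\cos\theta_1|\le1+\al^2\le2+\al^2\cos^2\theta_1$.
Consequently $|\sqrt{y_1}\mp\al^2\cos\theta_1|\ge|1-\al^2|/2$. Thus the derivative is
$\gtrsim r|1-\al^2|/\sqrt Y$ on each of the at most four arcs where $Y\le y_1\le2Y$ and
$|\sin\theta_1|\gtrsim r$. So this part also has length $\les h/(r|1-\al^2|)$. Summation over
$Y=h,2h,4h,\dots$ gives \eqref{len}. \qed

\section{Appendix B}

We prove Lemma \ref{div}. Let $u=R_0(\om)f$. Then $\hat f\in H^s(T^d)$, and $\hat u\in H^{-1}(T^d)$ by
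Proposition \ref{LAP}. We may assume that $-1<p<s-2$. The hypothesis implies that the trace of $\hat f$
on the smooth part of $\{\phi=\om\}$ vanishes.

We use the classical division theorem \cite[Appendix B]{A}, in the form obtained by straightening the
surface. Let $q$ be smooth and real, with $\nabla q\ne0$ on $\{q=0\}$. If $g\in H^s$, $s>1/2$, has zero
trace on $\{q=0\}$, then $g/(q-i0)=g/q\in H^{s-1}_{\rm loc}$, with the corresponding norm estimate. It
shows that $\hat u\in H^{s-1}$ away from the critical points on the level set.

Since $0<\om<4d$, every such critical point is a saddle. In Morse coordinates $y$ near it,
$\phi-\om=q(y)$ is a nondegenerate indefinite quadratic form. Let $g(y)$ be the function $\hat f$ in
these coordinates. Let $\Pi$ be its Taylor polynomial of degree $\lfloor s-d/2\rfloor$ at $0$, with
$\Pi=0$ if $s<d/2$. The Sobolev and Morrey embeddings give
\[
 \|g-\Pi\|_{L^2(|y|\le r)}\les r^s .
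\]
If $s>d/2$, then $g-\Pi=\cO(|y|^{s-d/2})$ and $g=0$ on the cone $\{q=0\}$. So $\Pi$ vanishes on every
ray of the cone. It follows that $\Pi/q$ is a polynomial. Indeed, the remainder of the division of $\Pi$
by $q$ in the variable $y_1$ is linear in $y_1$, and it has two distinct roots for an open set of values
of the other variables.

For small dyadic $r$ put $g_r(y)=\chi(|y|)(g-\Pi)(ry)$. Subtracting $\Pi$ does not change the Sobolev
seminorm of order $s$, so scaling gives $\|g_r\|_{H^s}\les r^{s-d/2}$. By the division theorem on the
unit annulus, $\|g_r/q\|_{H^{s-1}}\les r^{s-d/2}$. Since $-d/2<p\le s-1$, scaling back gives
\[
 \Big\|\chi(|y|/r)\frac{g-\Pi}q\Big\|_{H^p}=r^{-2}\|(g_r/q)(\cdot/r)\|_{H^p}\les r^{s-2-p}.
\]
These norms are summable in $r$. Thus near $y=0$ the distribution $\hat u$ differs from an element of
$H^p$ by a distribution supported at $0$. This difference lies in $H^{-1}$, and so it vanishes, because
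$d\ge3$. Hence $\hat u\in H^p$, that is, $u\in l^2_p$. \qed

\end{document}
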